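\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\cP{{\mathcal{P}}}
\def\cC{{\mathcal{C}}}
\def\bC{{\mathbb{C}}}
\def\bR{{\mathbb{R}}}
\def\bF{{\mathbb{F}}}
\def\bZ{{\mathbb{Z}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Wigner's theorem from a single inequality, and preservers of arbitrary relations between principal angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a map on the pure states of $\bC^n$, $n\ge3$, is a Wigner symmetry as soon as it is noncontractive at one scale: for a single $r\in(0,1]$, states at distance at least $r$ are sent to states at distance at least $r$. No injectivity, surjectivity or regularity is assumed. The same holds for surjective maps that are nonexpansive at one scale $r<1$. These results come from a theorem on the real and complex Grassmann spaces of rank $k$ projections in dimension $n>2k$. Fix any nonempty closed condition on principal angles that excludes equal subspaces. Every measurable map preserving it in one direction is a Wigner symmetry, and measurability is not needed if the condition is the closure of an open one. Exactly one of these Grassmann spaces is an exception, the space of planes in $\bR^8$, where the octonions give a counterexample. We also obtain the optimal version of Uhlhorn's theorem for Grassmann spaces in every finite dimension $n>2k$.
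\end{abstract}

\section{Introduction and statement of main results}

In this paper $H$ is a Hilbert space of finite dimension $n$ over $\bF\in\{\bR,\bC\}$, and $\cP_k(H)$ is the Grassmann space of all rank $k$ projections on $H$. Except in the last section we assume that $n>2k\ge2$. The case $n<2k$ reduces to this one by passing from $P$ to $I-P$. For $\bF=\bC$ and $k=1$ we get the pure states of a quantum system, with transition probability $\tr(PQ)=1-\|P-Q\|^2$. A \emph{Wigner symmetry} is a map $P\mapsto UPU^*$, where $U$ is unitary or antiunitary (orthogonal if $\bF=\bR$).

Wigner's theorem \cite{Wig} identifies the isometries of $\cP_1(H)$ with the Wigner symmetries. Its hypothesis has been weakened in two ways.

The first is to replace equalities by inequalities. Mori and \v Semrl \cite{MS} proved that surjective nonexpansive maps and surjective noncontractive maps on pure states are Wigner symmetries, also in infinite dimension. They noted that in finite dimension surjectivity is superfluous for noncontractive maps. Their hypotheses concern all distances.

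The second is to keep only one distance. Uhlhorn \cite{Uhl} treated bijections preserving orthogonality in both directions. Bijections preserving another fixed angle in both directions were described by Li, Plevnik and \v Semrl \cite{LPS}, Geh\'er \cite{Ge2}, and Geh\'er and Mori \cite{GeM}. For orthogonality of pure states in finite dimension, neither bijectivity nor the second direction is needed \cite{PV,Se2}, just as in the Beckman--Quarles theorem for Euclidean space \cite{BQ}.

We show that the two weakenings can be made at once, and for every rank.

\begin{theorem}\label{scale}
A map $\phi\colon\cP_k(H)\to\cP_k(H)$ is a Wigner symmetry in each of the following cases.
\begin{enumerate}
\item For some $r\in(0,1]$,
$$\|P-Q\|\ge r\ \Rightarrow\ \|\phi(P)-\phi(Q)\|\ge r,\qquad P,Q\in\cP_k(H).$$
\item The map $\phi$ is surjective and, for some $r\in(0,1)$,
$$\|P-Q\|\le r\ \Rightarrow\ \|\phi(P)-\phi(Q)\|\le r,\qquad P,Q\in\cP_k(H).$$
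\end{enumerate}
\end{theorem}

For $k\ge2$ this conclusion was known for maps preserving all principal angles \cite{Mol} or all values of $\tr(PQ)$ \cite{Ge1}, and for isometries \cite{BJM,GeS}; see \cite{PR} for Schatten norms. Maps preserving orthogonality in both directions were studied in \cite{Gy,Se1,GeS,Pan}. To our knowledge, the one-directional statement below has appeared only when $k$ divides $n$ (see \cite{Se2,Se3}).

\begin{theorem}\label{orth}
Let $\phi\colon\cP_k(H)\to\cP_k(H)$ be a map such that $PQ=0$ implies $\phi(P)\phi(Q)=0$. Then $\phi$ is a Wigner symmetry.
\end{theorem}

Both theorems are derived from a result which says that the choice of the preserved relation hardly matters. Recall that two pairs in $\cP_k(H)$ are unitarily equivalent exactly when they have the same principal angles $0\le\theta_1\le\dots\le\theta_k\le\pi/2$, and that $\|P-Q\|=\sin\theta_k$. A set $R\subset\cP_k(H)\times\cP_k(H)$ is \emph{invariant} if membership in it depends only on the principal angles. Such a set is symmetric. We call $R$ \emph{admissible} if it is nonempty, closed, invariant, and contains no pair $(P,P)$. A map $\phi$ \emph{preserves} $R$ if
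$$(P,Q)\in R\ \Rightarrow\ (\phi(P),\phi(Q))\in R.$$
Measurability refers to the completion of the invariant probability measure on $\cP_k(H)$. The following is our main result.

\begin{theorem}\label{main}
Let $R$ be admissible. If $H=\bR^8$ and $k=2$, assume also that $R$ contains the orthogonal pairs. A map $\phi\colon\cP_k(H)\to\cP_k(H)$ is a Wigner symmetry in each of the following cases.
\begin{enumerate}
\item $R$ is the closure of an open invariant set $R_0$, and $(\phi(P),\phi(Q))\in R$ for all $(P,Q)\in R_0$.
\item $\phi$ is measurable and preserves $R$.
\end{enumerate}
\end{theorem}

The extra assumption for planes in $\bR^8$ cannot be omitted (Example \ref{oct}). The second case covers the preservation of one system of principal angles, or of one nonzero value of any unitarily invariant norm of $P-Q$. The first case needs no regularity, and it draws an exact conclusion from an inexact hypothesis.

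\begin{corollary}\label{norms}
\begin{enumerate}
\item Let $0\le s<t<1$. Every map on $\cP_1(H)$ that preserves the condition $s\le\tr(PQ)\le t$ is a Wigner symmetry.
\item Let $N$ be a unitarily invariant norm, and let $r>0$ be smaller than the $N$-diameter of $\cP_k(H)$. Every map on $\cP_k(H)$ that preserves the condition $N(P-Q)>r$ is a Wigner symmetry. So is every surjective map that preserves the condition $N(P-Q)\le r$.
\end{enumerate}
\end{corollary}

We leave two questions open. One is whether measurability can be removed from Theorem \ref{main} for every admissible $R$. The other is whether Theorem \ref{scale} with $r<1$ holds for surjective maps in infinite dimension.

The usual approach to such problems derives new preserved relations from the given one, which is not feasible for an arbitrary $R$. We work instead with the semigroup of all preservers of $R$. A minimal idempotent of this semigroup shows that no preserver can be altered at a single point. This step is an analogue for compact spaces of the arguments around Rystsov's theorem on finite primitive groups; see \cite{ACS}. In Section 2 we prove it and deduce that $\phi$ belongs to a compact semigroup of continuous maps. In Section 3 we analyse such semigroups and prove the results stated above. Section 4 contains counterexamples.

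\section{Preliminary results}

Write $\cP=\cP_k(H)$ and $l=n-k$, so that $l>k$. The space $\cP$ is a compact connected manifold. Let $d$ be its real dimension and $\mu$ its invariant probability measure. Let $G$ be the unitary (orthogonal) group of $H$. We abbreviate $gPg^*$ to $gP$ and regard elements of $G$ as maps on $\cP$. Fix $P_0\in\cP$ and let $K$ be its stabilizer. Compact groups carry their Haar probability measures.

For $Q\in\cP$ define a contraction $A_Q$ on the real space $L^2(\mu)$ by
$$(A_Qf)(gP_0)=\int_Kf(gaQ)\,da .$$
It commutes with the action of $G$, and
\begin{equation}\label{AQ}
\langle f_1,A_Qf_2\rangle=\int_Gf_1(gP_0)f_2(gQ)\,dg .
\end{equation}
Since some element of $G$ interchanges $P_0$ and $Q$, the operator $A_Q$ is self-adjoint. The first part of the next lemma is essentially due to Ragozin \cite{Rag}.

\begin{lemma}\label{walk}
\begin{enumerate}
\item For $g_1,\dots,g_d\in G\setminus K$, the map
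$$\Theta\colon K^d\to\cP,\qquad\Theta(a_1,\dots,a_d)=a_1g_1a_2g_2\cdots a_dg_dP_0,$$
is a submersion almost everywhere. In particular, it carries Haar measure to a measure that is absolutely continuous with respect to $\mu$.
\item A $G$-invariant equivalence relation on $\cP$ is equality or has only one class.
\item If $Q\ne P_0$, then $A_Q$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak g,\mathfrak k$ be the Lie algebras of $G,K$. The identity component $K^0$ of $K$ acts irreducibly on the real vector space $\mathfrak g/\mathfrak k\cong{\rm Hom}(\bF^k,\bF^l)$. As $k\neq l$, its only fixed point in $\cP$ is $P_0$. Hence $\Ad(g)\mathfrak k\ne\mathfrak k$ for $g\notin K$. Therefore, for such $g$, the space $\mathfrak k$ and the spaces $\Ad(ag)\mathfrak k$ span $\mathfrak g$ when $a$ runs over any one component of $K$.

Put $h_0=I$, $h_j=a_1g_1\cdots a_jg_j$ and $V_j=\sum_{i=0}^j\Ad(h_i)\mathfrak k$. The map $\Theta$ is a submersion at $(a_1,\dots,a_d)$ exactly when $V_d=\mathfrak g$. If $V_{j-1}\ne\mathfrak g$, the preceding paragraph lets us choose $a_j$ in any given component of $K$ so that $V_j\ne V_{j-1}$. Thus every component of $K^d$ contains a regular point. Since $\Theta$ is real analytic, (1) follows.

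Suppose that the class of $P_0$ under an invariant equivalence relation contains $gP_0\ne P_0$. Then it contains the image of $\Theta$ for $g_1=\dots=g_d=g$, so it has an interior point. By invariance all classes are open, and connectedness gives (2).

By (1), $(A_Q^df)(gP_0)=\int f(gP)\rho(P)\,d\mu(P)$ for a $K$-invariant $\rho\in L^1(\mu)$. Approximating $\rho$ by continuous $K$-invariant functions shows that $A_Q^d$ is a norm limit of Hilbert--Schmidt operators. As $A_Q$ is self-adjoint, (3) follows.
\end{proof}

\begin{lemma}\label{ellis}
Let $\mathcal S$ be a nonempty set of maps $\cP\to\cP$ that is closed under composition and compact in the topology of pointwise convergence. Then there is $e\in\mathcal S$ with $e\circ e=e$ such that the restrictions of the maps $e\circ\psi$, $\psi\in\mathcal S$, to $\Gamma=e(\cP)$ form a group of permutations of $\Gamma$.
\end{lemma}

\begin{proof}
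For fixed $\phi$ the map $\psi\mapsto\psi\circ\phi$ is continuous, so $\mathcal S$ is a compact Hausdorff right topological semigroup. By a theorem of Ellis, such a semigroup has an idempotent $e$ for which $e\mathcal Se$ is a group with identity $e$ \cite[Theorem 1.59 and Corollary 2.6]{HS}. Restrict this group to $\Gamma$.
\end{proof}

For the rest of this section $R$ is admissible. The next lemma is the key observation.

\begin{lemma}\label{twin}
Let $\phi,\psi\colon\cP\to\cP$ preserve $R$, and let $P\in\cP$. If $\phi=\psi$ on $\cP\setminus\{P\}$, then $\phi(P)=\psi(P)$.
\end{lemma}

\begin{proof}
Since $R$ is closed, Tychonoff's theorem shows that Lemma \ref{ellis} applies to the set of all maps preserving $R$. Let $e$ and $\Gamma$ be as in that lemma. After composing $\phi$ and $\psi$ on the right with an element of $G$, we may assume that $P\in\Gamma$.

For each $g\in G$, the maps $e\circ g\circ\phi$ and $e\circ g\circ\psi$ restrict to permutations of $\Gamma$ that agree outside $P$. So they agree at $P$ as well. Define $Q\approx Q'$ to mean that $e(gQ)=e(gQ')$ for all $g\in G$. We have shown that $\phi(P)\approx\psi(P)$. The relation $\approx$ is an invariant equivalence relation. It has more than one class, because a constant map does not preserve $R$. By Lemma \ref{walk} it is equality.
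\end{proof}

We say that a map preserves $R$ \emph{on} a set $T\subset\cP$ if it sends the pairs in $R\cap(T\times T)$ into $R$.

\begin{corollary}\label{finite}
For every $\varepsilon>0$ there are $\delta>0$ and a finite set $F\subset G\setminus K$ with the following property. If $g\in G$, the maps $\phi,\psi$ preserve $R$ on $\{gP_0\}\cup gFP_0$, and $\|\phi-\psi\|<\delta$ on $gFP_0$, then $\|\phi(gP_0)-\psi(gP_0)\|<\varepsilon$.
\end{corollary}

\begin{proof}
By invariance it suffices to consider $g=I$. If the assertion fails for some $\varepsilon$, choose a counterexample for every $(F,\delta)$. These form a net in the compact space $\cP^\cP\times\cP^\cP$. A cluster point is a pair of maps that preserve $R$, agree outside $P_0$, and differ at $P_0$. This contradicts Lemma \ref{twin}.
\end{proof}

We now iterate this corollary $d$ times.

\begin{lemma}\label{tree}
For every $\varepsilon>0$ there are $\delta,\eta>0$ and finite sets $T(a)\subset\cP$, $a\in K^d$, whose points are given by finitely many continuous functions of $a$, with the following property. Let $\phi,\psi\colon\cP\to\cP$ satisfy $\|\phi-\psi\|<\delta$ outside a Borel set $B$ with $\mu(B)<\eta$. If $g\in G$ and both maps preserve $R$ on $gT(a)$ for almost every $a$, then $\|\phi(gP_0)-\psi(gP_0)\|<\varepsilon$.
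\end{lemma}

\begin{proof}
Put $\delta_0=\varepsilon$. For $j=1,\dots,d$, let $\delta_j$ and $F_j$ be given by Corollary \ref{finite} for $\delta_{j-1}$. Set $\delta=\delta_d$ and
$$T(a)=\{a_1g_1\cdots a_jg_jP_0\,:\,0\le j\le d,\ g_i\in F_i\}.$$
Call the points with $j=d$ leaves. By Lemma \ref{walk} there is $\eta>0$ such that, for any Borel set of measure less than $\eta$, all leaves of $T(a)$ avoid it for a set of $a$ of positive measure.

Apply this to $g^{-1}B$. We obtain $a$ such that both maps preserve $R$ on $gT(a)$ and $\|\phi-\psi\|<\delta_d$ on the leaves of $gT(a)$. By Corollary \ref{finite} and downward induction on $j$, we have $\|\phi-\psi\|<\delta_j$ at all points $ga_1g_1\cdots a_jg_jP_0$. The case $j=0$ is the assertion.
\end{proof}

To obtain compactness we allow maps with random values. A \emph{kernel} is a Borel probability measure $\nu$ on $\cP\times\cP$ with first marginal $\mu$, and $(\nu_P)_{P\in\cP}$ denotes its disintegration. A Borel map $\psi$ is identified with the kernel for which $\nu_P$ is the point mass at $\psi(P)$. Kernels form a compact metrizable set in the weak$^*$ topology. For continuous $u\colon\cP\to\bR$ put $(\nu u)(P)=\int u\,d\nu_P$. If $\nu^j\to\nu$, then $\nu^ju\to\nu u$ weakly in $L^2(\mu)$.

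We say that $\nu$ \emph{almost preserves} $R$ if every $(P,Q)\in R$ satisfies
\begin{equation}\label{almost}
\supp\nu_{gP}\times\supp\nu_{gQ}\subset R\qquad\text{for almost every }g\in G.
\end{equation}
The complement of $R$ is a countable union of open rectangles. Hence \eqref{almost} holds if and only if
\begin{equation}\label{integral}
\int_G(\nu u)(gP)\,(\nu v)(gQ)\,dg=0
\end{equation}
for all continuous $u,v\ge0$ such that $u\otimes v$ vanishes on $R$.

We need two properties of this integral. For fixed $\nu$ it is continuous in $(P,Q)$, as one sees by approximating $\nu u$ and $\nu v$ in $L^2(\mu)$ by continuous functions. For fixed $P\ne Q$ it is continuous in $\nu$. Indeed, we may assume that $P=P_0$, and then use \eqref{AQ} and the compactness of $A_Q$. In particular, the kernels that almost preserve $R$ form a closed set.

\begin{proposition}\label{regular}
Let $\cC_R$ be the set of continuous maps that preserve $R$. Every kernel that almost preserves $R$ is given by an element of $\cC_R$. Moreover, $\cC_R$ is compact in the topology of uniform convergence.
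\end{proposition}

\begin{proof}
Let $\nu$ almost preserve $R$. Let $D$ be the countable set formed by $P_0$ and the sets $FP_0$ of Corollary \ref{finite} for $\varepsilon=1,1/2,1/3,\dots$. For almost every $g$, the inclusion in \eqref{almost} holds for all $(P,Q)\in R\cap(D\times D)$. For such $g$, any choice of points $\phi(P)\in\supp\nu_{gP}$, $P\in D$, preserves $R$ on $D$. By Corollary \ref{finite}, two such choices cannot differ at $P_0$ alone. So $\nu_{gP_0}$ is a point mass, and $\nu$ is given by a Borel map $\psi$.

Next let $\psi$ and $\psi_1,\psi_2,\dots$ be Borel maps that almost preserve $R$. Then
\begin{equation}\label{unif}
\int\|\psi_j-\psi\|\,d\mu\to0\quad\Rightarrow\quad\operatorname{ess\,sup}\|\psi_j-\psi\|\to0 .
\end{equation}
To see this, fix $\varepsilon$ and take $T(a)$ from Lemma \ref{tree}. For every $a$, all these maps preserve $R$ on $gT(a)$ for almost every $g$. By Fubini's theorem, for almost every $g$ they do so for almost every $a$. For large $j$, Lemma \ref{tree} now gives $\|\psi_j-\psi\|<\varepsilon$ almost everywhere.

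If $\psi$ almost preserves $R$, then so does $\psi\circ h$ for $h\in G$, and $\psi\circ h\to\psi$ in $L^1$ as $h\to I$. By \eqref{unif} the convergence holds in $L^\infty$. Hence, if $\chi$ runs through a continuous approximate identity on $G$, the continuous operator-valued functions $P\mapsto\int\chi(h)\psi(hP)\,dh$ converge to $\psi$ in $L^\infty$. So $\psi$ agrees almost everywhere with a continuous map into $\cP$. For a continuous map the inclusion in \eqref{almost} extends to every $g$, so this map belongs to $\cC_R$.

Finally, any sequence in $\cC_R$ has a subsequence $(\psi_j)$ that converges as a sequence of kernels. The limit almost preserves $R$, so it is given by some $\psi\in\cC_R$. Testing against the continuous function $(P,Q)\mapsto\|\psi(P)-Q\|$ gives $\int\|\psi_j-\psi\|\,d\mu\to0$. By \eqref{unif}, $\psi_j\to\psi$ uniformly.
\end{proof}

\begin{corollary}\label{cont}
In both cases of Theorem \ref{main}, $\phi\in\cC_R$.
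\end{corollary}

\begin{proof}
In the first case, let $Z$ be the closure of the graph of $\phi$. Since $R_0$ is open and $R$ is closed,
\begin{equation}\label{Z}
(P,P'),(Q,Q')\in Z\ \text{ and }\ (P,Q)\in R_0\quad\Rightarrow\quad(P',Q')\in R.
\end{equation}
The compact set $Z$ contains the graph of a Borel map; take the lexicographically smallest point of each fibre. By \eqref{Z} this map satisfies \eqref{integral} for $(P,Q)\in R_0$, and by continuity of the integral it does so for all $(P,Q)\in R$. It therefore agrees almost everywhere with some $\psi\in\cC_R$. As $Z$ is closed, it contains the graph of $\psi$.

Fix $P$. By \eqref{Z}, $(\phi(P),\psi(Q))\in R$ whenever $(P,Q)\in R_0$. If $(P,Q)\in R$, choose $(P_j,Q_j)\in R_0$ converging to $(P,Q)$, and $g_j\to I$ with $g_jP_j=P$. Then $(P,g_jQ_j)\in R_0$ and $g_jQ_j\to Q$, so again $(\phi(P),\psi(Q))\in R$. Thus $\psi$ still preserves $R$ after its value at $P$ is replaced by $\phi(P)$. Lemma \ref{twin} gives $\phi(P)=\psi(P)$.

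In the second case, $\phi$ agrees almost everywhere with a Borel map, and this map almost preserves $R$. So $\phi$ agrees with some $\psi\in\cC_R$ outside a Borel null set. Both $\phi$ and $\psi$ preserve $R$ on all of $\cP$. Hence Lemma \ref{tree} applies for every $\varepsilon$ and every $g$, and $\phi=\psi$.
\end{proof}

\section{Proofs of the main results}

The relation $R$ has now done its work, and what remains is a statement about semigroups. We identify the tangent space of $\cP$ at $P$ with ${\rm Hom}(\im P,\Ker P)$. Up to a scalar, $\tr(v^*v)$ is the only $G$-invariant Riemannian metric on $\cP$. We use the following classical facts.
\begin{itemize}
\item Since $n\ne2k$, the isometries of this metric are the Wigner symmetries. This is part of Cartan's description of the isometry groups of compact symmetric spaces; see \cite[Section 8.8]{Wol}.
\item The tautological bundle, with fibre $\im P$ at $P$, has no $\bF$-subbundle of rank strictly between $0$ and $k$. Indeed, the cohomology ring of $\cP$ is generated by the $k$ Chern classes of this bundle (Stiefel--Whitney classes and coefficients $\bZ/2$ if $\bF=\bR$). As $k<l$, there are no relations up to the degree of the top class; see \cite{MiS}. So the top class is not a product of two classes of positive degree.
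\item If a bilinear map $\beta\colon\bR^p\times\bR^p\to\bR^p$ satisfies $\|\beta(x,y)\|=\|x\|\|y\|$, then $p\in\{1,2,4,8\}$. This is Hurwitz's theorem.
\end{itemize}

\begin{proposition}\label{semigroup}
Let $\cC$ be a semigroup of continuous maps $\cP\to\cP$ that is compact in the topology of uniform convergence, contains $G$, and contains no constant map. Then one of the following holds.
\begin{itemize}
\item Every element of $\cC$ is a Wigner symmetry.
\item $H=\bR^8$, $k=2$, and some element of $\cC$ takes the same value at two orthogonal projections.
\end{itemize}
\end{proposition}

\begin{proof}
Take $e$ and $\Gamma$ from Lemma \ref{ellis}. The set $\Gamma$ is compact, connected and not a single point. Choose the base point $P_0$ in $\Gamma$. The restrictions of the maps $e\circ\psi$, $\psi\in\cC$, form a compact group $L$ of homeomorphisms of $\Gamma$. It is transitive because $G$ is transitive on $\cP$. Its invariant probability measure $\lambda$ on $\Gamma$ has no atoms, since $\Gamma$ is infinite.

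\medskip
\noindent\emph{Step 1: smoothness.} By the Peter--Weyl theorem there is a finite-dimensional $L$-invariant space $W$ of real continuous functions on $\Gamma$ that contains a nonconstant function. Let $f_1,\dots,f_p$ be an orthonormal basis of $W$ in $L^2(\lambda)$, and put
$$E=(f_1\circ e,\dots,f_p\circ e)\colon\cP\to\bR^p .$$
For every $\psi\in\cC$ there is an orthogonal matrix $O_\psi$ such that
\begin{equation}\label{equi}
E(\psi(P))=O_\psi E(P),\qquad P\in\Gamma .
\end{equation}
These matrices form a compact group, and $Y=E(\cP)=E(\Gamma)$ is one of its orbits. So $Y$ is a compact connected submanifold of $\bR^p$ of some dimension $m\ge1$.

Put $\kappa=\sum_if_i(P_0)f_i$, so that $f(P_0)=\int f\kappa\,d\lambda$ for $f\in W$. By \eqref{equi},
$$E(gP_0)=\int_\Gamma E(gQ)\kappa(Q)\,d\lambda(Q),\qquad g\in G.$$
Replace $g$ by $ga$ and integrate over $a\in K$. We find that the coordinates of $E$ are fixed by the operator $\int\kappa(Q)A_Q\,d\lambda(Q)$. By Lemma \ref{walk} and dominated convergence, this operator sends weakly null sequences to null sequences, so it is compact. It also commutes with $G$. Thus the coordinates of $E$ lie in a finite-dimensional $G$-invariant space of functions, and $E$ is smooth.

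Let $\iota(P)$ be the function $g\mapsto E(gP)$ on $G$. Then $\iota$ is a smooth, nonconstant, equivariant map of $\cP$ into a finite-dimensional space. It is injective by Lemma \ref{walk}(2) and has constant rank, so it is an embedding. By \eqref{equi}, for $P\in\Gamma$ the vector $\iota(P)$ is a linear function of $E(P)$. Hence $E|_\Gamma\colon\Gamma\to Y$ has an inverse that is smooth as a map into $\cP$. It follows that $\Gamma$ is a submanifold and $E|_\Gamma$ is a diffeomorphism onto $Y$. By \eqref{equi}, so is the restriction of $E$ to every $g\Gamma$. These sets cover $\cP$, so $E\colon\cP\to Y$ is a submersion.

Consider the quadratic form $q(v)=\|dE(v)\|^2$ on the tangent bundle of $\cP$. It has rank $m$ at every point, and \eqref{equi} gives
\begin{equation}\label{q}
q(gv)=q(v)>0\qquad\text{for all }g\in G\text{ and all nonzero }v\text{ tangent to }\Gamma .
\end{equation}

Suppose that $m=d$. Then $\Gamma=\cP$. By \eqref{equi}, every element of $\cC$ is a diffeomorphism preserving the Riemannian metric $q$. This metric is $G$-invariant, so the first alternative holds. It therefore suffices to prove that $m=d$ or that the second alternative holds.

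\medskip
\noindent\emph{Step 2: the form $q$.} Fix $P\in\cP$. Let $A$ and $B$ run over the traceless self-adjoint operators on $\im P$ and $\Ker P$, respectively. The space of real quadratic forms on ${\rm Hom}(\im P,\Ker P)$ is the direct sum of the subspaces spanned by
\begin{itemize}
\item[(a)] $\tr(v^*v)$;
\item[(b)] the forms $\tr(vAv^*)$;
\item[(c)] the forms $\tr(v^*Bv)$;
\item[(d)] the forms $\tr(v^*BvA)$;
\item[(e)] the real and imaginary parts of the $2\times2$ minors of $v$;
\item[(f)] only for $\bF=\bC$, the forms ${\rm Re}\,\langle vx,y\rangle^2$, where $x\in\im P$, $y\in\Ker P$.
\end{itemize}
This is the standard decomposition under the stabilizer of $P$. The nonzero summands are irreducible and pairwise inequivalent. For $k=1$ the summands (b), (d) and (e) are zero.

Let $v_0$ be a nonzero tangent vector of $\Gamma$, moved to $P$ by an element of $G$. The forms that are constant on the orbit of $v_0$ under the stabilizer make up an invariant subspace, and this subspace contains $q$ by \eqref{q}. It is the sum of (a) and some of the other summands. Each of these other summands vanishes at $v_0$, because evaluation at $v_0$ is an invariant functional on it.

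Since $l>k$, there are unit vectors $y\in\im v_0$ and $z\in\Ker P$ with $z\perp\im v_0$. For $B=yy^*-zz^*$ the operator $v_0^*Bv_0$ is positive and of rank one. Its trace is nonzero, which excludes (c). It is not a scalar if $k\ge2$, which excludes (d). The summand (f) does not vanish at $v_0$ either. Hence
\begin{equation}\label{form}
q(v)=\tr(vC_Pv^*)+b(v),
\end{equation}
where $C_P$ is self-adjoint on $\im P$ and $b$ belongs to (e). If $v_0$ has rank at least two, then $b=0$.

Assume that $k=1$ or that $\Gamma$ has a tangent vector of rank at least two. Then $b=0$ at every point. The operators $C_P$ depend continuously on $P$ and have constant nonzero rank, because $q$ does. Their images form a nonzero subbundle of the tautological bundle. So every $C_P$ is invertible, and $m=d$.

\medskip
\noindent\emph{Step 3: the rank one case.} It remains to treat the case in which $k\ge2$ and every nonzero tangent vector of $\Gamma$ has rank one. The nonzero elements of a real vector space of operators of rank at most one have a common kernel or a common image. Therefore
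\begin{equation}\label{upper}
m\le l\dim_\bR\bF .
\end{equation}
By \eqref{q} we may rescale $E$ so that $q(v)=\tr(v^*v)$ for every tangent vector $v$ of $\cP$ of rank one. Then $C_P=I$ in \eqref{form}.

Let $\bF=\bC$. Then $q(v)+q(iv)=2\tr(v^*v)$, so the null space of $q$ contains no complex line. Hence $m\ge kl\ge2l$, and equality holds in \eqref{upper}. Each tangent space of $\Gamma$ must then consist of all operators vanishing on some hyperplane. In particular, $\Gamma$ is a compact complex submanifold, and the K\"ahler class $[\omega]$ of $\cP$ has nonzero restriction to it. The class $[\omega]$ spans $H^2(\cP;\bR)$ and $e$ is the identity on $\Gamma$, so $e^*[\omega]=[\omega]$. Taking top powers shows that $e$ has degree one. Thus $e$ is surjective and $m=d$.

Let $\bF=\bR$. A \emph{star} is the set of elements of $\cP$ whose images contain a given $(k-1)$-dimensional subspace. It is a round projective space $\bR P^l$, and its nonzero tangent vectors have rank one. So $E$ is an isometric immersion on every star. By \eqref{upper}, $m=l$ and every star is a Riemannian covering of $Y$. As $\Gamma$ is a retract of $\cP$, the group $\pi_1(Y)\cong\pi_1(\Gamma)$ embeds in $\pi_1(\cP)=\bZ/2$. Since $\pi_1(\bR P^l)=\bZ/2$, these coverings have one sheet. Hence $Y$ is isometric to $\bR P^l$, and $E$ is an isometry on every star.

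Lift $E$ to a map $\tilde E$ from the oriented Grassmannian to the unit sphere of $\bR^{l+1}$. For orthonormal $x_1,\dots,x_{k-1}$, the map $x\mapsto\tilde E(x_1\wedge\dots\wedge x_{k-1}\wedge x)$ is an isometry from the unit sphere of $\{x_1,\dots,x_{k-1}\}^\perp$ onto that of $\bR^{l+1}$. So it is the restriction of a linear isometry. Extending $\tilde E$ homogeneously to all decomposable $k$-vectors, we obtain an alternating multilinear map $c\colon H^k\to\bR^{l+1}$ with
$$\|c(x_1,\dots,x_k)\|=\|x_1\wedge\dots\wedge x_k\| .$$
Let $x_1,\dots,x_{k-2}$ be orthonormal and let $M$ be their orthogonal complement, of dimension $l+2$. The bilinear map
$$M\times M\to\bR^{l+2},\qquad(x,y)\mapsto\big(\langle x,y\rangle,\,c(x_1,\dots,x_{k-2},x,y)\big),$$
satisfies the hypothesis of Hurwitz's theorem. Since $l\ge3$, we get $l=6$.

Fix a unit vector $u\in\bR^7$ and put $\alpha=\langle c,u\rangle$. On $M$ we have $\alpha(x_1,\dots,x_{k-2},x,y)=\langle Jx,y\rangle$ for a skew-symmetric operator $J$. For a unit vector $x\in M$, the map $y\mapsto c(x_1,\dots,x_{k-2},x,y)$ is an isometry of $M\cap x^\perp$ onto $\bR^7$. Hence $\|Jx\|=1$, and $J$ is an orthogonal complex structure on $M$.

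Suppose that $k\ge3$. Fixing $x_1,\dots,x_{k-3}$ turns $\alpha$ into a $3$-form $\alpha'$ on $\bR^9$ such that $\alpha'(x,\cdot,\cdot)$ is nondegenerate on $x^\perp$ for every unit vector $x$. Then
$$x\mapsto\langle x,\cdot\rangle\wedge\alpha'(x,\cdot,\cdot)^{\wedge4}\in\Lambda^9(\bR^9)^*\cong\bR$$
is a continuous odd function without zeros on the unit sphere, which is impossible. So $k=2$ and $n=8$. For every unit vector $x$ we have $\alpha(x,Jx)=1$, that is, $c(x,Jx)=u$. Thus $E$ is constant on the planes spanned by $x$ and $Jx$. So is $e$, because $E=E\circ e$ and $E$ is injective on $\Gamma$. Among these planes there are orthogonal ones, and the second alternative holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{cont}, $\phi\in\cC_R$. The semigroup $\cC_R$ contains $G$ and no constant map, and it is compact by Proposition \ref{regular}. Apply Proposition \ref{semigroup}. Its second alternative cannot occur when $R$ contains the orthogonal pairs.
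\end{proof}

\begin{proof}[Proof of Corollary \ref{norms}]
For (1), apply Theorem \ref{main} with $R_0=\{(P,Q):s<\tr(PQ)<t\}$. For (2), take $R_0=\{(P,Q):N(P-Q)>r\}$. The nonzero singular values of $P-Q$ are the nonzero numbers $\sin\theta_j$, each taken twice. So the diameter is attained at the orthogonal pairs, and $R_0$ contains them. This proves the first assertion of (2). If $\phi$ is surjective and preserves the condition $N(P-Q)\le r$, then any right inverse of $\phi$ preserves $R_0$. This right inverse is a Wigner symmetry, hence bijective, and $\phi$ is its inverse.
\end{proof}

The two remaining relations have empty interior. For them we obtain continuity from Gleason's theorem \cite{Gl}, following the approach of \v Semrl \cite{Se2} in rank one. Write $P_x$ for the projection onto the span of a unit vector $x$. Let $f$ be a bounded real function on the rank one projections of a real or complex Hilbert space of finite dimension at least three. Gleason's theorem states that if $\sum_if(P_{x_i})$ is the same for all orthonormal bases $(x_i)$, then $f(P_x)=\tr(TP_x)$ for a self-adjoint operator $T$. In the next proof we apply it to one vector at a time, as Wallach \cite{Wal} did for product states.

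\begin{proof}[Proof of Theorem \ref{scale}]
The second case is contained in Corollary \ref{norms}. If $r<1$, the set defined by $\|P-Q\|\ge r$ is the closure of the set defined by $\|P-Q\|>r$, so the first case follows from Theorem \ref{main}. Let $r=1$. By the second case of Theorem \ref{main}, it suffices to show that $\phi$ is continuous.

For $P\in\cP$ let $\hat P=\Lambda^kP$, a rank one projection on $\Lambda^kH$. The map $P\mapsto\hat P$ is a homeomorphism onto its image. Since $\tr(\hat P\hat Q)=\prod_j\cos^2\theta_j$, we have $\|P-Q\|=1$ if and only if $\hat P\hat Q=0$. Put $\Phi(P)=\widehat{\phi(P)}$.

Let $S$ be a projection of rank $k-1$. Choose an orthonormal basis of $H$ whose first $k-1$ vectors span $\im S$. Take the coordinate projections of rank $k$ that do not dominate $S$. Add the projections $S+P_{x_i}$, where $x_1,\dots,x_{l+1}$ is an arbitrary orthonormal basis of $\Ker S$. This gives $\binom nk$ projections at mutual distance one, so their images under $\Phi$ sum to the identity. Hence $\sum_i\Phi(S+P_{x_i})$ does not depend on the basis $(x_i)$.

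Since $l+1\ge3$, Gleason's theorem applies. For each unit vector $\xi\in\Lambda^kH$ it gives an operator $T$ on $\Ker S$ with $0\le T\le I$ and $\langle\Phi(S+P_x)\xi,\xi\rangle=\tr(TP_x)$. Consequently
$$\|\Phi(S+P_x)-\Phi(S+P_y)\|\le\|P_x-P_y\|$$
for all unit vectors $x,y\in\Ker S$. Given $P,Q\in\cP$, replace the principal vectors of $P$ by those of $Q$ one at a time. This joins $P$ to $Q$ by $k$ steps of the above kind, each of length at most $\|P-Q\|$. So $\|\Phi(P)-\Phi(Q)\|\le k\|P-Q\|$, and $\phi$ is continuous.
\end{proof}

The eigenvalue argument in the last proof is familiar from the study of vector colourings of Kneser graphs \cite{GRRSV}.

\begin{proof}[Proof of Theorem \ref{orth}]
For $k=1$ this is the case $r=1$ of Theorem \ref{scale}, so let $k\ge2$. Again it suffices to prove that $\phi$ is continuous. Fix an orthonormal basis $x_1,\dots,x_n$. For a $k$-element set $\sigma\subset\{1,\dots,n\}$ put
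$$D_\sigma=\phi\Big(\sum_{i\in\sigma}P_{x_i}\Big)-\frac knI .$$
Then $\tr(D_\sigma^2)=kl/n$, and $\tr(D_\sigma D_\tau)=-k^2/n$ if $\sigma$ and $\tau$ are disjoint.

In the Kneser graph, two $k$-element sets are adjacent when they are disjoint. Its normalized adjacency operator has the eigenvalues $(-1)^j\binom{l-j}{k-j}/\binom lk$, $0\le j\le k$. Since $l>k$, the smallest one is $-k/l$ and occurs only for $j=1$. Its eigenspace consists of the functions $\sigma\mapsto\sum_{i\in\sigma}a_i$ with $\sum_ia_i=0$ \cite[Section 9.4]{GR}. With respect to the Hilbert--Schmidt inner product, the Rayleigh quotient of $\sigma\mapsto D_\sigma$ is exactly $-k/l$. Hence there are unique self-adjoint operators $D_1,\dots,D_n$ such that
$$D_\sigma=\sum_{i\in\sigma}D_i,\qquad\sum_{i=1}^nD_i=0 .$$
Each $D_i-D_j$ is a difference of two projections, so $\|D_i\|\le1$.

Replace two basis vectors $x_a,x_b$ by another orthonormal basis of their span. This does not change $D_\sigma$ if $a,b\notin\sigma$. Since $n-2>k$, these operators $D_\sigma$ determine $D_i$ for all $i\ne a,b$. Any two orthonormal bases with the same $P_{x_i}$ are connected, up to a phase of $x_i$, by finitely many such replacements with $a,b\ne i$. So $D_i=D(P_{x_i})$ for a bounded function $D$ on the rank one projections, and $D$ sums to zero over every orthonormal basis. By Gleason's theorem, applied to each real coordinate, $D$ extends to a real linear map. Then $\phi(P)=D(P)+\frac knI$ for all $P\in\cP$, so $\phi$ is continuous.
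\end{proof}

\section{Optimality of results}

We begin with the assumptions on $R$. An invariant relation that meets the diagonal is preserved by constant maps. The relation $P\ne Q$, which is invariant but not closed, is preserved by all injections. In the second case of Theorem \ref{scale}, surjectivity cannot be replaced by injectivity, because any injection into a set of diameter at most $r$ satisfies the implication. This contrasts with maps that are nonexpansive at all scales \cite[Corollary 1.2]{MS}.

The next two examples show that the Grassmann spaces set aside in Theorem \ref{main} are true exceptions.

\begin{example}
If $n=2k$, there is a noninjective Borel map on $\cP_k(H)$ that preserves an admissible relation which is the closure of its interior.
\end{example}

\begin{proof}
The condition $|\tr(PQ)-k/2|\le1/4$ defines such a relation. It is unchanged when $P$ is replaced by $I-P$. Send $P_0$ to $I-P_0$ and fix all other projections.
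\end{proof}

Theorem \ref{orth} also fails for $n=2k$, as one sees by interchanging $P_0$ and $I-P_0$ and fixing all other projections.

\begin{example}\label{oct}
Let $0<\gamma<\pi/2$. There is a smooth nonsurjective map on $\cP_2(\bR^8)$ that preserves the condition $\theta_2-\theta_1\ge\gamma$.
\end{example}

\begin{proof}
Identify $\bR^8$ with the octonions, and let $x\times y$ be the imaginary part of $\bar yx$. This product is bilinear and alternating, and $\|x\times y\|=\|x\wedge y\|$. If $x,y$ is an orthonormal basis of $\im P$, let $\phi(P)$ be the projection onto the span of $1$ and $x\times y$. The map $\phi$ is well defined and smooth, and its range lies in a star.

Let $P$ and $Q$ have principal angles $\theta_1\le\theta_2$. There are orthonormal vectors $x,y,z,w$ such that $\im P$ is spanned by $x,y$ and $\im Q$ is spanned by
$$x'=\cos\theta_1\,x+\sin\theta_1\,z,\qquad y'=\cos\theta_2\,y+\sin\theta_2\,w .$$
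By polarization, $x\times y$ is orthogonal to $x\times w$ and to $z\times y$. Hence
$$|\langle x\times y,x'\times y'\rangle|\le\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2=\cos(\theta_2-\theta_1).$$
So one principal angle between $\phi(P)$ and $\phi(Q)$ is zero, and the other is at least $\theta_2-\theta_1$.
\end{proof}

Finally we turn to the assumption of finite dimension. The second part of the last example shows that, in the theorem of Mori and \v Semrl on surjective noncontractive maps \cite[Theorem 1.3]{MS}, the inequality at the distance one alone is not enough.

\begin{example}
Let $H=\ell_2$.
\begin{enumerate}
\item For all $k$ and all $r\in(0,1]$, there is a Borel map on $\cP_k(H)$ with countable range that sends pairs at distance at least $r$ to orthogonal pairs.
\item There is a surjective noninjective map on $\cP_1(H)$ that preserves orthogonality.
\end{enumerate}
\end{example}

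\begin{proof}
For (1), partition $\cP_k(H)$ into countably many Borel sets of diameter less than $r$, and send these sets to pairwise orthogonal projections.

For (2), identify the target with $\cP_1(H\otimes H)$ and list its elements as $Q_t$, $t\in[0,1/2]$. Let $x_t$ be the normalization of $(1,t,t^2,\dots)$, and put $\phi(P_{x_t})=Q_t$. No two of the vectors $x_t$ are orthogonal. Let $P_x$ be any other rank one projection. A nonzero analytic function on the unit disc has finitely many zeros in $[0,1/2]$, so $x\perp x_t$ for only finitely many $t$. Choose a unit vector $y$ such that $Q_t(x\otimes y)=0$ for all these $t$, and put $\phi(P_x)=P_{x\otimes y}$. Then $\phi$ preserves orthogonality. It already maps the proper subset $\{P_{x_t}:t\in[0,1/2]\}$ onto the whole target, so it is surjective and not injective.
\end{proof}

\end{document}
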